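# LOCAL LINEAR SPATIAL REGRESSION WITHOUT BLOCKS

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Hallin, Lu and Tran (2004) on the asymptotic normality of the local linear estimator of a regression function and its gradient, computed from a stationary mixing random field on $\mathbb Z^N$. A telescoping identity bounds the effect of dependence on the characteristic function by the same series that bounds its effect on the variance. The problem thereby reduces to the independent case, without blocks, truncation or Gaussian interpolation. The observation domain may be any finite set, and the bandwidth conditions are those for independent data. The variant of the theorem under a second, weaker mixing condition is obtained from the same covariance bound by a brief classical argument.

**1. Introduction.** Observations collected on a lattice are seldom independent, and the form of their dependence is seldom known. It is therefore useful to know when a nonparametric method behaves as it would on independent data. We consider a strictly stationary field $\{(Y_{\mathbf j},X_{\mathbf j});\mathbf j\in\mathbb Z^N\}$ with values in $\mathbb R\times\mathbb R^d$, and the local linear estimation of
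$$g(x):=\mathrm E[Y_{\mathbf j}\mid X_{\mathbf j}=x]$$
and of its gradient $g'(x)$. Background on the method can be found in Fan and Gijbels (1996), and the case of mixing time series in Masry and Fan (1997).

For general $N$, asymptotic normality is due to Hallin, Lu and Tran (2004), hereafter HLT. Their main result is their Theorem 3.1, of which their Theorems 3.2–3.5 are variants. Like Tran (1990), they separate large blocks from small ones, and they truncate the response twice. El Machkouri (2011), working on density estimation, replaced the blocks by Lindeberg's method in the form developed by Dedecker (1998). El Machkouri, Es-Sebaiy and Ouassou (2017) then treated local linear regression on general subsets of the lattice. The possibility of relaxing the hypotheses of HLT is thus known, and our subject is the proof. The Lindeberg argument, as given by El Machkouri (2011), requires an auxiliary Gaussian field, second-order expansions, a tuned radius separating near sites from far ones, and a further decoupling step for the squared summands.

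None of these steps is needed. The exponential of a sum is a product of factors $z_{\mathbf j}$ of modulus one, and
$$z_1\cdots z_M-1=\sum_{l=1}^M(z_l-1)\,z_{l+1}\cdots z_M .$$
List the sites by increasing distance from a given site. The $l$th term is then no larger than the $l$th summand, and involves no site closer than the $l$th. These two facts are all that the variance computation uses, so that computation also shows that the characteristic function factorizes asymptotically.

The ingredients have precedents. Removing one factor at a time from a characteristic function is classical; Bardet, Doukhan, Lang and Ragache (2008) use it for kernel density estimation in time series. Telescoping by distance is used by Dedecker (1998) and El Machkouri (2011) for the first-order term of the Lindeberg expansion. Playing a joint density bound against a mixing bound goes back to Robinson (1983) and Masry (1986). The resulting inequality, Lemma 3.1, has the form of that of Newman (1980) for associated variables. Our contribution is to combine these devices so that one covariance bound handles all the dependence.

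Two points left implicit in the statement of HLT are made explicit here. First, $x$ must be a Lebesgue point of the relevant functions, as their own proof requires. Second, the bias may be replaced by its leading term only when the remainder is negligible. We prove the limit theorem with an exact centering for all bandwidths, and deduce the version printed in HLT in precisely the cases where it is true.

Section 2 contains the assumptions, the estimator and two preliminary lemmas. Section 3.1 gives the main theorem, which covers Theorems 3.1–3.4 of HLT. Section 3.2 covers their Theorem 3.5, and is the only place where blocks and truncation appear. Section 4 is an example concerning the bias. The lemmas are proved in Section 5.

**2. Local linear estimation of spatial regression.**

2.1. *Notation and main assumptions.* The field is observed on finite sets $\mathcal I_{\mathbf n}\subset\mathbb Z^N$ of cardinality $\hat n\to\infty$, and limits are taken along these sets. The bandwidth is $b=b_{\mathbf n}\le1$, and $h:=b^d$. Write $\mathcal B(S)$ for the $\sigma$-field generated by the observations at the sites of $S$, $|S|$ for the cardinality of $S$, and
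$$\alpha(\mathcal A,\mathcal A'):=\sup\{|\mathrm P(A\cap A')-\mathrm P(A)\mathrm P(A')|:A\in\mathcal A,\ A'\in\mathcal A'\}.$$
Norms and distances are Euclidean, and $\tau$ denotes transposition.

(A1) The field is strictly stationary and $X_{\mathbf j}$ has density $f$. For $\mathbf j\ne\mathbf k$, the pair $(X_{\mathbf j},X_{\mathbf k})$ has a density satisfying $|f_{\mathbf j,\mathbf k}(y,y')-f(y)f(y')|\le C$, uniformly in $\mathbf j,\mathbf k,y,y'$.

(A2) $\mathrm E|Y_{\mathbf j}|^{p}<\infty$ for some $p=2+\delta>2$. We put $\theta:=1-2/p=\delta/(2+\delta)$.

(A3) The function $g$ is twice continuously differentiable.

(A4) For finite sets $S,S'$,
$$\alpha(\mathcal B(S),\mathcal B(S'))\le\psi(|S|,|S'|)\,\varphi(\operatorname{dist}(S,S')),$$
where $\varphi$ is nonincreasing and
$$\sum_{\mathbf k\in\mathbb Z^N\setminus\{\mathbf 0\}}\varphi(\|\mathbf k\|)^{\theta/2}<\infty.\tag{2.1}$$

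The function $\psi$ will satisfy one of two conditions:

(A4′) $\psi(n',n'')\le\min(n',n'')$;

(A4″) $\psi(n',n'')\le C(n'+n''+1)^\kappa$ for some $\kappa>1$.

The remaining assumptions concern the kernel and the bandwidth.

(A5) The kernel $K$ is nonnegative, $\int K>0$, and $Q(u):=\sup_{\|y\|\ge\|u\|}(1+\|y\|)^3K(y)$ is bounded and integrable.

(B1) $b\to0$ and $\hat nh\to\infty$.

Assumptions (A1)–(A3), (A4′) and (A4″) are those of HLT. The others are implied by their hypotheses, as checked in Corollary 3.1.

Let $v(y):=\operatorname{Var}(Y_{\mathbf j}\mid X_{\mathbf j}=y)$ and $m(y):=\mathrm E[|Y_{\mathbf j}|^p\mid X_{\mathbf j}=y]$. Call $x$ *regular* if $f(x)>0$ and $x$ is a Lebesgue point of the integrable functions $f$, $vf$ and $mf$. Almost every point of $\{f>0\}$ is regular, and so is every point of that set at which $f$, $v$ and $m$ are continuous. Some restriction of this kind is unavoidable, since the assumptions determine $f$ and $v$ only almost everywhere.

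A regular point $x$ is fixed from now on. Constants $C$ may change from line to line, but do not depend on $\mathbf n$ or on the sites involved.

2.2. *Local linear fitting.* Put $u_{\mathbf j}:=(X_{\mathbf j}-x)/b$ and $e(u):=(1,u^\tau)^\tau$. The estimator $(g_{\mathbf n}(x),g'_{\mathbf n}(x))$ is a minimizer $(a_0,a_1)$ of
$$\sum_{\mathbf j\in\mathcal I_{\mathbf n}}\bigl(Y_{\mathbf j}-a_0-a_1^\tau(X_{\mathbf j}-x)\bigr)^2K(u_{\mathbf j}).$$
With $\varepsilon_{\mathbf j}:=Y_{\mathbf j}-g(X_{\mathbf j})$ and $r(y):=g(y)-g(x)-g'(x)^\tau(y-x)$, the normal equations read
$$U_{\mathbf n}H_{\mathbf n}=W_{\mathbf n}+b^2R_{\mathbf n},\qquad H_{\mathbf n}:=\begin{pmatrix}g_{\mathbf n}(x)-g(x)\\ b\,(g'_{\mathbf n}(x)-g'(x))\end{pmatrix},\tag{2.2}$$
where, summing over $\mathcal I_{\mathbf n}$,
$$\begin{aligned}
U_{\mathbf n}&:=(\hat nh)^{-1}\sum e(u_{\mathbf j})e(u_{\mathbf j})^\tau K(u_{\mathbf j}),\\
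W_{\mathbf n}&:=(\hat nh)^{-1}\sum\varepsilon_{\mathbf j}\,e(u_{\mathbf j})K(u_{\mathbf j}),\\
R_{\mathbf n}&:=(\hat nh)^{-1}\sum b^{-2}r(X_{\mathbf j})\,e(u_{\mathbf j})K(u_{\mathbf j}).
\end{aligned}$$

These three sums have a common envelope. Taylor's formula gives
$$r(y)=\tfrac12(y-x)^\tau g''(x)(y-x)+\|y-x\|^2\rho(y),\tag{2.3}$$
with $\rho$ continuous and $\rho(x)=0$. Considering $\|y-x\|\le1$ and $\|y-x\|>1$ separately shows that $|\rho|\le C(1+|g|)$. Set
$$T_{\mathbf j}:=1+|Y_{\mathbf j}|+|g(X_{\mathbf j})|,\qquad Q_{\mathbf j}:=Q(u_{\mathbf j}),\qquad D_{\mathbf j}:=T_{\mathbf j}Q_{\mathbf j}.$$
Call a real array $\eta_{\mathbf j}=F_{\mathbf n}(Y_{\mathbf j},X_{\mathbf j})$ *admissible* if $|\eta_{\mathbf j}|\le CD_{\mathbf j}$. Since $b^{-2}|r(X_{\mathbf j})|\le CT_{\mathbf j}\|u_{\mathbf j}\|^2$, every entry of $U_{\mathbf n}$, $W_{\mathbf n}$ and $R_{\mathbf n}$ has the form $(\hat nh)^{-1}\sum\eta_{\mathbf j}$ with $\eta$ admissible.

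2.3. *Preliminaries.* Assumptions (A1)–(A5) and (B1) are in force from here on. Define
$$U:=f(x)\!\int ee^\tau K,\qquad \Sigma:=v(x)f(x)\!\int ee^\tau K^2,\qquad B:=\tfrac12f(x)\!\int u^\tau g''(x)u\;e(u)K(u)\,du .$$
The matrix $U$ is positive definite, because $K\geq 0$ and $\int K>0$. The first lemma, proved in Section 5.1, involves one site only.

LEMMA 2.1. *We have $\mathrm E[T_{\mathbf j}^pQ_{\mathbf j}]\le Ch$, and hence $\mathrm EQ_{\mathbf j}\le Ch$ and $\mathrm ED_{\mathbf j}^t\le Ch$ for $1\le t\le p$. Moreover,*
$$\mathrm EU_{\mathbf n}\to U,\qquad \mathrm ER_{\mathbf n}\to B,\qquad h^{-1}\mathrm E\bigl[\varepsilon_{\mathbf j}^2\,e(u_{\mathbf j})e(u_{\mathbf j})^\tau K^2(u_{\mathbf j})\bigr]\to\Sigma .$$

The second lemma, proved in Section 5.2, is the covariance bound. For complex variables we write $\operatorname{Cov}(F,G):=\mathrm E[FG]-\mathrm EF\,\mathrm EG$.

LEMMA 2.2. *Let $\mathbf j\neq\mathbf k$, and let $F,G$ be any complex random variables with $|F|\le D_{\mathbf j}$, $|G|\le D_{\mathbf k}$ and $\alpha(\sigma(F),\sigma(G))\le a$. Then*
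$$|\operatorname{Cov}(F,G)|\le Ch\min\{h,a/h\}^\theta .$$

Summing this bound over the lattice leads to the series
$$\lambda_{\mathbf n}:=\sum_{\mathbf k\ne\mathbf 0}\min\{h,\varphi(\|\mathbf k\|)/h\}^\theta .$$
Each term tends to zero. Each is also at most $\varphi(\|\mathbf k\|)^{\theta/2}$, since a minimum does not exceed a geometric mean. By (2.1) and dominated convergence,
$$\lambda_{\mathbf n}\to0.\tag{2.4}$$
For an admissible array and any finite $S$, Lemma 2.2 with $a=\psi(1,1)\varphi(\|\mathbf j-\mathbf k\|)$ gives
$$\Bigl|\operatorname{Var}\Bigl(\sum_{\mathbf j\in S}\eta_{\mathbf j}\Bigr)-|S|\operatorname{Var}\eta_{\mathbf 0}\Bigr|\le C|S|\,h\lambda_{\mathbf n}.\tag{2.5}$$
As $\operatorname{Var}\eta_{\mathbf 0}\le Ch$, it follows that
$$(\hat nh)^{-1}\sum_{\mathbf j\in\mathcal I_{\mathbf n}}(\eta_{\mathbf j}-\mathrm E\eta_{\mathbf j})=O_{\mathrm P}\bigl((\hat nh)^{-1/2}\bigr).\tag{2.6}$$

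**3. Asymptotic normality.**

3.1. *Asymptotic normality under* (A4′). The key step is that (2.5) has an exact analogue for characteristic functions.

LEMMA 3.1. *Under* (A4′), *for an admissible array, any finite $S$ and any real $s$,*
$$\Bigl|\mathrm E\exp\Bigl(is\sum_{\mathbf j\in S}\eta_{\mathbf j}\Bigr)-\bigl(\mathrm E\exp(is\eta_{\mathbf 0})\bigr)^{|S|}\Bigr|\le Cs^2|S|\,h\lambda_{\mathbf n}.$$

For $s=(\hat nh)^{-1/2}$ and $S=\mathcal I_{\mathbf n}$ the bound is $C\lambda_{\mathbf n}\to0$. The next lemma thus reduces to a computation for independent observations. Both lemmas are proved in Section 5.3.

LEMMA 3.2. *Under* (A4′), $(\hat nh)^{1/2}W_{\mathbf n}\xrightarrow{\mathcal L}\mathcal N(0,\Sigma)$.

THEOREM 3.1. *Let* (A1)–(A5), (A4′) *and* (B1) *hold, and let $x$ be regular. Then the nonrandom vector $\beta_{\mathbf n}:=(\mathrm EU_{\mathbf n})^{-1}\mathrm ER_{\mathbf n}$ tends to $U^{-1}B$, and*
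$$(\hat nb^d)^{1/2}\bigl(H_{\mathbf n}-b^2\beta_{\mathbf n}\bigr)\xrightarrow{\mathcal L}\mathcal N(0,U^{-1}\Sigma U^{-1}).\tag{3.1}$$
*Consequently,*
$$(\hat nb^d)^{1/2}\bigl(H_{\mathbf n}-b^2U^{-1}B\bigr)\xrightarrow{\mathcal L}\mathcal N(0,U^{-1}\Sigma U^{-1})\tag{3.2}$$
*holds if and only if $(\hat nb^{d+4})^{1/2}(\beta_{\mathbf n}-U^{-1}B)\to0$, and in particular whenever $\hat nb^{d+4}=O(1)$.*

*If $K$ is a symmetric density and $\Gamma:=\int uu^\tau K(u)\,du$, then $U^{-1}B=(B_g,0^\tau)^\tau$ with $B_g:=\frac12\operatorname{tr}(g''(x)\Gamma)$, and the limiting covariance is block diagonal, with blocks*
$$\sigma_0^2=\frac{v(x)}{f(x)}\int K^2,\qquad \sigma_1^2=\frac{v(x)}{f(x)}\,\Gamma^{-1}\Bigl(\int uu^\tau K^2(u)\,du\Bigr)\Gamma^{-1}.$$
*The estimators of $g(x)$ and $g'(x)$ are then asymptotically independent.*

PROOF. Lemma 2.1 gives $\beta_{\mathbf n}\to U^{-1}B$ and, with (2.6), $U_{\mathbf n}\to U$ in probability. By (2.2),
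$$U_{\mathbf n}(H_{\mathbf n}-b^2\beta_{\mathbf n})=W_{\mathbf n}+b^2(R_{\mathbf n}-U_{\mathbf n}\beta_{\mathbf n}).$$
The vector $R_{\mathbf n}-U_{\mathbf n}\beta_{\mathbf n}$ has mean zero, so it is $O_{\mathrm P}((\hat nh)^{-1/2})$ by (2.6). Since $b\to0$, Lemma 3.2 and Slutsky's lemma yield (3.1).

The left-hand sides of (3.1) and (3.2) differ by a nonrandom vector. They therefore have the same limit law exactly when that vector tends to zero. For symmetric $K$, the odd moments of $K$ and $K^2$ appearing in $U$, $\Sigma$ and $B$ vanish, which gives the last assertions. □

Formula (3.2) is the conclusion printed in HLT. Their expression $\frac12\sum_kg_{kk}(x)\int u_k^2K$ for $B_g$ is the case of diagonal $\Gamma$, which holds when $K$ is even in each coordinate.

COROLLARY 3.1. *The hypotheses of each of Theorems* 3.1–3.4 *of HLT imply* (A1)–(A5), (A4′) *and* (B1). *Hence Theorem* 3.1 *above applies under any of them.*

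PROOF. *Mixing.* HLT assume that $\varphi$ decays exponentially, or that $\varphi(t)=O(t^{-\mu})$ with $\mu>2(3+\delta)N/\delta$. In the latter case $\mu\theta/2>N$. In both cases (2.1) holds.

*Kernel.* HLT take $K$ bounded and nonnegative, with $\int K>0$ implicit in the invertibility of $U$. They assume that $\|u\|^2|c^\tau e(u)|K(u)$ has an integrable radially nonincreasing majorant for every $c$. Taking coordinate vectors for $c$ provides such a majorant $\tilde Q$ for $\|u\|^3K(u)$. Then $Q(u)\le8\tilde Q(u)$ for $\|u\|\ge1$. Since $K$ is bounded and $\tilde Q$ is finite away from the origin, $Q$ is bounded, and (A5) follows.

*Bandwidth.* HLT assume $b\to0$ throughout. Their Theorem 3.1 requires a sequence $q\to\infty$ with $q^{2N}=o(\hat nb^d)$, and their Theorem 3.2 requires $\hat nb^{d'}\to\infty$ for some $d'>d$. In their Theorems 3.3 and 3.4, $\hat nb^d$ is the product of the factors $n_kb_{n_k}^d$, each of which must tend to infinity. So (B1) holds in all four cases. □

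3.2. *Asymptotic normality under* (A4″). Here the mixing bound between one site and a set grows with the size of the set, so the proof of Lemma 3.1 does not apply. Estimate (2.5) remains valid, however, and it shortens the blocking argument of HLT to the one given in Section 5.4.

THEOREM 3.2. *Let* (A1)–(A5), (A4″) *and* (B1) *hold, and let $x$ be regular. Let $\mathcal I_{\mathbf n}=\prod_{k=1}^N\{1,\dots,n_k\}$, with the ratios $n_j/n_k$ bounded. Suppose that there are integers $q\to\infty$ such that*
$$q^{2N}=o(\hat nb^d)\qquad\text{and}\qquad\hat n^{\kappa+1}q^{-N}\varphi(q)\to0 .$$
*Then the conclusions of Theorem* 3.1 *hold.*

This contains Theorem 3.5 of HLT, in which $\varphi(t)=O(t^{-\mu})$ with $\mu$ as above, $q^{2N}=o(\hat nb^d)$ and $\hat n^{\kappa+1}q^{-\mu-N}\to0$.

**4. An example.** The condition attached to (3.2) cannot be dropped, even for independent data. Let $d=1$ and $Y_{\mathbf j}=X_{\mathbf j}^4+\varepsilon_{\mathbf j}$, where the $X_{\mathbf j}$ are uniform on $[-1,1]$, the $\varepsilon_{\mathbf j}$ are standard normal, and all are independent. Take $K=\frac12 1_{[-1,1]}$ and $|x|<1$. For small $b$ we have $\mathrm EU_{\mathbf n}=U$, and
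$$b^{-2}r(x+bu)=6x^2u^2+4xbu^3+b^2u^4 .$$
The first coordinate of $\beta_{\mathbf n}-U^{-1}B$ is therefore $b^2/5$.

On cubic domains, the choice $b=\hat n^{-1/10}$ satisfies the hypotheses of Theorem 3.1 of HLT, with $q=\lceil\hat n^{1/(4N)}\rceil$ and $\mu$ large. Yet $(\hat nb^5)^{1/2}b^2=\hat n^{1/20}\to\infty$. Thus (3.2) fails at every $x\in(-1,1)$, while (3.1) holds.

**5. Proofs.**

5.1. *Proof of Lemma* 2.1. We use the theorem on approximate identities [Stein and Weiss (1971), Chapter I, Theorem 1.25]. It states that if $w\in L^1(\mathbb R^d)$ has a Lebesgue point at $x$, and $|L|$ has an integrable radially nonincreasing majorant, then
$$b^{-d}\int w(y)\,L\Bigl(\frac{y-x}b\Bigr)dy\to w(x)\int L\qquad\text{as }b\to0.\tag{5.1}$$
Every function $L$ used below is bounded by $CQ$.

By Jensen's inequality, $\mathrm E[T_{\mathbf j}^p\mid X_{\mathbf j}]\le C(1+m(X_{\mathbf j}))$. So (5.1) with $w=(1+m)f$ and $L=Q$ gives $\mathrm E[T_{\mathbf j}^pQ_{\mathbf j}]\le Ch$. The other moment bounds follow because $T_{\mathbf j}\ge1$ and $Q$ is bounded.

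The limits $U$ and $\Sigma$ are (5.1) with $w=f$ and $w=vf$, respectively. In $\mathrm ER_{\mathbf n}$, the quadratic term of (2.3) contributes $B+o(1)$, by (5.1) with $w=f$. The other term contributes at most $h^{-1}\mathrm E[|\rho(X_{\mathbf j})|Q_{\mathbf j}]$ in norm. This tends to zero by (5.1), because $w=|\rho|f$ is integrable and has a Lebesgue point at $x$ with value zero. □

5.2. *Proof of Lemma* 2.2. Recall the inequality of Davydov (1968): for $2<t\le\infty$ and $a\geq\alpha(\sigma(F),\sigma(G))$,
$$|\operatorname{Cov}(F,G)|\le C_t\,a^{1-2/t}\|F\|_t\|G\|_t.\tag{5.2}$$
For completeness, here is the argument of Rio (1993). After splitting into four parts and rescaling, we may take $F,G\ge0$ of norm one. The covariance is the integral over $y,y'>0$ of $\operatorname{Cov}(1_{F>y},1_{G>y'})$. For finite $t$ the integrand is bounded in modulus by $\min\{a,y^{-t},y'^{-t}\}$, whose integral is $\int_0^az^{-2/t}dz$. For $t=\infty$ it is bounded by $a$ and vanishes outside the unit square.

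Since $2/p=1-\theta$, inequality (5.2) with $t=p$ and Lemma 2.1 give
$$|\operatorname{Cov}(F,G)|\le Ca^\theta h^{1-\theta}=Ch\,(a/h)^\theta .$$

For the other bound, (A1) gives $\mathrm E[Q_{\mathbf j}Q_{\mathbf k}]\le(\mathrm EQ_{\mathbf j})^2+C(h\int Q)^2\le Ch^2$. As $Q$ is bounded,
$$D_{\mathbf j}D_{\mathbf k}\le C\,(T_{\mathbf j}Q_{\mathbf j}^{1/p})\,(T_{\mathbf k}Q_{\mathbf k}^{1/p})\,(Q_{\mathbf j}Q_{\mathbf k})^\theta .$$
Hölder's inequality with exponents $p,p,1/\theta$ yields $\mathrm E[D_{\mathbf j}D_{\mathbf k}]\le Ch^{2/p}h^{2\theta}=Ch^{1+\theta}$. Hence
$$|\operatorname{Cov}(F,G)|\le\mathrm E[D_{\mathbf j}D_{\mathbf k}]+\mathrm ED_{\mathbf j}\,\mathrm ED_{\mathbf k}\le Ch\cdot h^\theta .\qquad\square$$

5.3. *Proofs of Lemmas* 3.1 *and* 3.2.

PROOF OF LEMMA 3.1. Put $z_{\mathbf j}:=\exp(is\eta_{\mathbf j})$, so that $|z_{\mathbf j}|=1$ and $|z_{\mathbf j}-1|\le C|s|D_{\mathbf j}$. Fix $\mathbf j\in S$, and list the other sites of $S$ as $\mathbf k_1,\dots,\mathbf k_M$ in order of nondecreasing distance from $\mathbf j$. Then
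$$z_{\mathbf k_1}\cdots z_{\mathbf k_M}=1+\sum_{l=1}^MG_l,\qquad G_l:=(z_{\mathbf k_l}-1)\,z_{\mathbf k_{l+1}}\cdots z_{\mathbf k_M}.$$
We have $|G_l|\le C|s|D_{\mathbf k_l}$. Also, $G_l$ depends only on the sites $\mathbf k_l,\dots,\mathbf k_M$, which lie at distance at least $\|\mathbf k_l-\mathbf j\|$ from $\mathbf j$. By (A4′), the mixing coefficient between $z_{\mathbf j}$ and $G_l$ is thus at most $\varphi(\|\mathbf k_l-\mathbf j\|)$. Lemma 2.2 gives
$$\bigl|\operatorname{Cov}(z_{\mathbf j},\,z_{\mathbf k_1}\cdots z_{\mathbf k_M})\bigr|\le\sum_{l=1}^M|\operatorname{Cov}(z_{\mathbf j}-1,G_l)|\le Cs^2h\lambda_{\mathbf n}.$$
So one factor can be taken out of $\mathrm E\prod_Sz_{\mathbf k}$ with an error of at most $Cs^2h\lambda_{\mathbf n}$. Since $|\mathrm Ez_{\mathbf j}|\le1$, induction on $|S|$ completes the proof. □

PROOF OF LEMMA 3.2. Fix $c\in\mathbb R^{d+1}$ and put
$$\eta_{\mathbf j}:=\varepsilon_{\mathbf j}\,c^\tau e(u_{\mathbf j})K(u_{\mathbf j}),\qquad s:=(\hat nh)^{-1/2},\tag{5.3}$$
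so that $(\hat nh)^{1/2}c^\tau W_{\mathbf n}=s\sum_{\mathcal I_{\mathbf n}}\eta_{\mathbf j}$. Let $t:=\min(p,3)$. We have $\mathrm E\eta_{\mathbf 0}=0$ and, by Lemma 2.1, $\mathrm E\eta_{\mathbf 0}^2=h(c^\tau\Sigma c+o(1))$ and $\mathrm E|\eta_{\mathbf 0}|^t\le Ch$.

Now $|\exp(iy)-1-iy+y^2/2|\le|y|^t$, and $\hat ns^th=(\hat nh)^{1-t/2}\to0$. Therefore
$$\mathrm E\exp(is\eta_{\mathbf 0})=1-\frac{c^\tau\Sigma c+o(1)}{2\hat n}.$$
The $\hat n$th power of this quantity tends to $\exp(-c^\tau\Sigma c/2)$. By Lemma 3.1 and (2.4), so does $\mathrm E\exp(i(\hat nh)^{1/2}c^\tau W_{\mathbf n})$. As $c$ is arbitrary, the lemma follows. □

5.4. *Proof of Theorem* 3.2. The proof of Theorem 3.1 uses (A4′) only through Lemma 3.2. It therefore suffices to show that $\mathrm E\exp(is\sum_{\mathcal I_{\mathbf n}}\eta_{\mathbf j})\to\exp(-c^\tau\Sigma c/2)$, in the notation of (5.3).

Since $sq^N\to0$, we can choose integers $\ell\to\infty$ with $s\ell^{N+1}q^N\to0$. Then $(\ell q)^N=o(\hat n^{1/2})$, so $\ell q=o(\min_kn_k)$. Place in $\mathcal I_{\mathbf n}$ a grid of
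$$M:=\prod_k\lfloor n_k/((\ell+1)q)\rfloor\le\hat nq^{-N}$$
cubes $S_1,\dots,S_M$, with $\ell q$ sites to a side and mutual distances at least $q$. They cover all but $o(\hat n)$ sites. Put
$$\eta'_{\mathbf j}:=\eta_{\mathbf j}1_{|\eta_{\mathbf j}|\le\ell},\qquad\xi_l:=s\sum_{\mathbf j\in S_l}(\eta'_{\mathbf j}-\mathrm E\eta'_{\mathbf j}).$$
The arrays $\eta'$ and $\eta-\eta'$ are admissible, and $\mathrm E(\eta_{\mathbf 0}-\eta'_{\mathbf 0})^2\le C\ell^{-\delta}h=o(h)$.

Apply (2.5) to $\eta$ off the cubes and to $\eta-\eta'$ on their union. This shows that $s\sum_{\mathcal I_{\mathbf n}}\eta_{\mathbf j}-\sum_l\xi_l\to0$ in $L^2$. Applied to $\eta'$ on one cube, (2.5) gives $M\operatorname{Var}\xi_1\to c^\tau\Sigma c$. Since $|\xi_1|\le2s\ell^{N+1}q^N\to0$, Taylor's formula yields
$$(\mathrm E\exp(i\xi_1))^M\to\exp(-c^\tau\Sigma c/2).$$
Finally, remove one cube at a time, using (5.2) with $t=\infty$ and (A4″):
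$$\Bigl|\mathrm E\exp\Bigl(i\sum_l\xi_l\Bigr)-(\mathrm E\exp(i\xi_1))^M\Bigr|\le CM\hat n^\kappa\varphi(q)\le C\hat n^{\kappa+1}q^{-N}\varphi(q)\to0.\qquad\square$$
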